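\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A short proof of finite time vacuum formation\\ for an inhomogeneous hyperbolic system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Huang and Liu showed that $C^1$ solutions of the Eulerian form of the variational wave equation can reach vacuum in finite time, with infinite velocity and energy density but finite momentum. We give a short proof. A primitive of the energy density bounds one Riemann variable pointwise. One formula for the Jacobian of the characteristic flow then gives both the existence of the solution up to the blowup and its limit at the singular point. The same argument treats elastic flow, duct flow and radially symmetric flow.
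\end{abstract}

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{sys}
\left\{
\begin{array}{l}
\rho_t+(\rho u)_x=0,\\
(\rho u)_t+\bigl(\rho u^2-c^2(x)\rho^{-1}\bigr)_x=-c(x)c'(x)\rho^{-1},\\
(\rho,u)|_{t=0}=(\rho_0,u_0),
\end{array}
\right.
\end{equation}
for a density $\rho>0$ and a velocity $u$ on the real line. The coefficient $c\in C^2(\R)$ is not constant, lies between two positive constants, and has a bounded derivative. Solutions of class $C^1$ conserve energy:
\begin{equation}\label{energy}
E_t+q_x=0,\qquad E=\tfrac12\rho u^2+\tfrac12c^2\rho^{-1},\qquad q=\tfrac12\rho u^3-\tfrac12c^2\rho^{-1}u .
\end{equation}
We say that a solution defined for $t<T$ \emph{forms a vacuum at} $(x^*,T)$ if
\begin{equation}\label{vac}
u\to\infty,\quad \rho\to0,\quad \rho u\to c(x^*),\quad E\to\infty
\qquad\text{as }(x,t)\to(x^*,T),\ t<T .
\end{equation}
Chen, Huang and Liu \cite{CHL} proved three theorems on vacuum formation for \eqref{sys}, and we derive all three from one criterion. Statement and equation numbers of \cite{CHL} refer to its arXiv version.

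\subsection{Elastic flow in an inhomogeneous medium}

If $\rho_0\equiv1$, the flow map $\varphi(y,t)$ of $u$ satisfies $\varphi_y=1/\rho$ and solves the variational wave equation
\[
\varphi_{tt}-c(\varphi)\bigl(c(\varphi)\varphi_y\bigr)_y=0 .
\]
Vacuum therefore corresponds to gradient blowup for this equation. Such blowup was discovered by Glassey, Hunter and Zheng \cite{GHZ}. Later blowup results for this and related equations can be found in \cite{GG,S1,S2}, and conservative weak solutions in \cite{BZ,HR}. The additional difficulty in \eqref{sys} is that $\varphi_y$ must equal $1$ initially and must stay away from zero.

For small $\eps>0$, consider a positive function $c\in C^2(\R)$ with
\begin{equation}\label{cel}
\begin{gathered}
c(x)=\frac{\eps}{1-\eps x}\ \text{ on }[-\eps^{-8},1],\qquad
c'=0\ \text{ outside }[-\eps^{-8}-\eps^5,\,1+\eps^5],\\
0\le c'\le(1+\eps^8)c^2\ \text{ on }\R .
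\end{gathered}
\end{equation}
The coefficient in \cite[(4.1)--(4.4)]{CHL} has these properties. Another example is $1/c(x)=\eps^{-1}-\int_0^x\chi$, where $0\le\chi\le1$ is smooth, equals $1$ on the first interval in \eqref{cel} and vanishes outside the second. Our main goal is the following form of \cite[Theorem 1.3]{CHL}.

\begin{theorem}\label{elast}
Let $\eps>0$ be sufficiently small, let $c$ satisfy \eqref{cel}, and let $(\rho_0,u_0)=(1,c)$. There are $T$ and $x^*$ with
\[
\eps^{-2}\le T\le4\eps^{-2},\qquad |x^*|\le8\eps^{-1},
\]
such that \eqref{sys} has a unique $C^1$ solution on $\R\times[0,T)$. This solution satisfies $\rho\le1$ and $u>0$, and it forms a vacuum at $(x^*,T)$.
\end{theorem}

\begin{remark}
The statement in \cite{CHL} takes the limits along the line $x=x^*$ only. It leaves unspecified the limit of $\rho u$, the upper bounds for $\rho$ and $-u$, and the constants in the bounds for $T$ and $x^*$.
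\end{remark}

\subsection{Chaplygin gas in a duct}

With $\rho=c\bar\rho$, system \eqref{sys} describes a gas of density $\bar\rho$ and pressure $-1/\bar\rho$ in a duct of cross section $c$. Here the data may be chosen freely, and a vacuum can be placed near any point at which $c'>0$.

\begin{theorem}\label{duct}
Let $c\in C^2(\R)$ be positive and nondecreasing, let $c'$ have compact support, and let $c'(x_0)>0$. For every small $\delta>0$ there are positive $C^1$ data, constant near $\pm\infty$ and with $\rho_0\not\equiv1$, for which \eqref{sys} has a unique $C^1$ solution on a strip $\R\times[0,T)$. This solution satisfies $\rho\le\max\rho_0$ and $u>0$, and it forms a vacuum at a point $(x^*,T)$. As $\delta\to0$,
\[
x^*=x_0+O(\delta),\qquad T\to 2c(x_0)/c'(x_0).
\]
\end{theorem}

Cylindrically and spherically symmetric flows correspond to $c(x)=x^m$ with $m=1$ and $m=2$, where $x$ is the radius.

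\begin{theorem}\label{radial}
Let $c(x)=x^m$, $m=1,2$. For every small $\delta>0$ there are positive $C^1$ data on $[1,3]$ and a time $T$ such that \eqref{sys} has a unique $C^1$ solution for $t<T$ in the domain of determinacy of $[1,3]$. The density is bounded, $u>0$, and a vacuum forms at a point $(x^*,T)$. As $\delta\to0$, we have $x^*=2+O(\delta)$ and $T\to4/m$.
\end{theorem}

\begin{remark}
These statements contain Theorems 1.5 and 1.7 of \cite{CHL}, although our data differ from the data constructed there. The duct in \cite{CHL} has $c=3+\eps^\alpha x$ on $[-1,1]$, with $0\le\alpha<1$. Taking $x_0=0$, and $\delta$ small in terms of $\eps$, gives $5\eps^{-\alpha}\le T\le7\eps^{-\alpha}$ and $|x^*|\le\eps^{(1-\alpha)/2}$. In the radial case, the bound $O(\eps^{1/2})$ stated there for $|x^*|$ has to be read as a bound for $|x^*-2|$, and it follows by taking $\delta=\eps$.
\end{remark}

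\subsection{Energy and vacuum}

The mechanism of the blowup is that of \cite{GHZ}: the energy keeps one Riemann variable $R$ bounded, while the other, $S$, solves a Riccati equation. Its adaptation to \eqref{sys}, the diagonal form \eqref{diag} and the choice $c'=c^2$ are due to \cite{CHL}. The proof given there, the only one we know, integrates the energy over characteristic triangles and estimates $R$ and $S$ region by region. This is done separately for the elastic and the duct problems, and existence is obtained from a further system for weighted gradients.

Two identities replace these steps. First, for a suitable multiple $e$ of a primitive of $E$, the sum $R+e$ is monotone along one characteristic family and $e$ is monotone along the other. This gives a pointwise bound for $R$ in which no characteristic has to be located; it extends the bound in \cite[Lemma 4.3]{CHL}. The device of correcting a Riemann invariant by a primitive of the energy was used by Tsuge \cite{Ts} for time periodic gas flow.

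Second, the Jacobian of each characteristic flow can be written without derivatives of the solution. This is a form of Lax's integrating factor \cite{Lax}, and its use to exclude gradient blowup in linearly degenerate systems is classical \cite{RS,Li}. Here it also gives the limit \eqref{vac}.

The proof includes two points that are not worked out in the arXiv version of \cite{CHL}. One is the control of the characteristics that enter the support of $c'$ from the right. The other is the passage from blowup along a characteristic to a limit at fixed $x^*$. The only result we quote is classical local existence and uniqueness.

\medskip
Section 2 contains the a priori estimates and Section 3 the criterion for vacuum formation. Theorem \ref{elast} is deduced in Section 4, and Theorems \ref{duct} and \ref{radial} in Section 5.

\section{Riemann coordinates and the energy}

In this section and the next we make the following assumption, in which $A<B$ and $K>0$ are constants.
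\begin{itemize}
\item[\bf(H)] The functions $c\in C^2(\R)$ and $u_0\in C^1(\R)$ are positive, and are constant on $(-\infty,A]$ and on $[B,\infty)$. Moreover $0\le c'\le Kc^2$ and $\rho_0=c/u_0$.
\end{itemize}
Put $a=c'/(4c)$, so that $0\le a\le Kc/4$. With $\tau=c/\rho$ and $D=\partial_t+u\partial_x$, the equations in \eqref{sys} are equivalent, for $C^1$ functions with $\rho>0$, to
\[
Du=\tau\tau_x,\qquad D\tau=\tau u_x+4au\tau .
\]
They imply $\frac12\rho D(u^2+\tau^2)=(cu\tau)_x$, which is \eqref{energy}. Set
\[
S=u+\tau,\qquad R=u-\tau,\qquad \partial_+=\partial_t+S\partial_x,\qquad \partial_-=\partial_t+R\partial_x .
\]
Adding and subtracting the two equations turns \eqref{sys} into
\begin{equation}\label{diag}
\partial_-S=a(S^2-R^2),\qquad \partial_+R=a(R^2-S^2),\qquad (S,R)|_{t=0}=(2u_0,0).
\end{equation}
The original variables are recovered from
\begin{equation}\label{back}
u=\frac{S+R}2,\qquad \rho=\frac{2c}{S-R},\qquad E=\frac\rho4(S^2+R^2),\qquad q=\frac\rho4SR(S+R).
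\end{equation}
The integral curves of $\partial_+$ and $\partial_-$ are called plus and minus characteristics.

We use the classical local theory \cite{Do,HW,LY} in the following form. \emph{Let $a\in C^1$ have compact support. For data bounded in $C^1(\R)$, the equations in \eqref{diag} have a solution bounded in $C^1(\R\times[0,\sigma])$, where $\sigma>0$ depends only on $a$ and on a bound for the $C^1$ norm of the data. Such a solution is unique among $C^1$ solutions. If $S>R$, uniqueness also holds in the domain of determinacy of an interval, that is, between the plus characteristic from its left end and the minus characteristic from its right end.}

Let $T\in(0,\infty]$ be the supremum of the times $t_1$ such that \eqref{diag} has a solution bounded in $C^1(\R\times[0,t_1])$ with $S>0$. For $t<T$, let $X(\xi,t)$ and $Y(\xi,t)$ be the minus and plus characteristics starting from $\xi$. For fixed $t$, both are increasing $C^1$ diffeomorphisms of $\R$.

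\begin{lemma}\label{sign}
For $t<T$ we have $R\le0$. Moreover, $R=0$ for $x\le A$, and $S=2u_0(B)$ for $x\ge B$.
\end{lemma}

\begin{proof}
Along a plus characteristic $\partial_+R\le aR^2$. Hence $R\exp(-\int_0^taR\,ds)$ is nonincreasing, and it starts at zero. Thus $R\le0<S$. Consequently a plus characteristic traced back from $x\le A$, or a minus characteristic traced back from $x\ge B$, stays in that half-line, where $a=0$.
\end{proof}

In particular $S>R$, so \eqref{back} defines the unique $C^1$ solution of \eqref{sys} on $\R\times[0,T)$. Now fix a time $T_0>0$ and define, from the data alone,
\begin{equation}\label{r}
r(\xi)=
\begin{cases}
0,&\xi<A,\\[2pt]
\frac K2\int_A^\xi c\,u_0\,dx,&A\le\xi\le B,\\[4pt]
r(B)+\frac K4\,c(B)\,u_0(B)^2\,T_0,&\xi>B.
\end{cases}
\end{equation}

\begin{lemma}[Energy barrier]\label{barrier}
For $t<\min\{T,T_0\}$ and all $\xi$, we have $|R(X(\xi,t),t)|\le r(\xi)$. Hence
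\begin{equation}\label{move}
\xi-r(\xi)t\le X(\xi,t)\le\xi .
\end{equation}
\end{lemma}

\begin{proof}
Let
\[
e(x,t)=\frac K2\int_A^xE(y,t)\,dy .
\]
Since $q(A,t)=0$, we have $e_t=-Kq/2$. By \eqref{back}, $SE-q=cS^2/2$ and $RE-q=-cR^2/2$. Therefore
\begin{equation}\label{key}
\partial_+(R+e)=aR^2+\Bigl(\frac{Kc}4-a\Bigr)S^2\ge0,\qquad
\partial_-e=-\frac{Kc}4R^2\le0 .
\end{equation}
A plus characteristic traced back from $x\ge A$ first reaches either $x=A$ or $t=0$, and there $R=0\le e$. So
\begin{equation}\label{Re}
|R|\le e\qquad\text{for }x\ge A .
\end{equation}
The minus characteristics with $\xi\le A$ are vertical lines on which $R=0$. Those with $A\le\xi\le B$ therefore stay in $x\ge A$, and on them $|R|\le e\le e(\xi,0)=r(\xi)$.

For $\xi>B$ we bound the energy that enters through $x=B$. Since $0<\rho S\le2c$ and $|R|(S-|R|)\le S^2/4$, Lemma \ref{sign} gives
\[
e_t(B,t)=\frac K8\,\rho S\,|R|\,(S-|R|)\le\frac K4\,c(B)\,u_0(B)^2 .
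\]
By \eqref{Re} it follows that $|R|\le e(B,t)\le r(\xi)$ for all $x\le B$. The bound $|R|\le r(\xi)$ extends to $x>B$, where $R$ is constant along plus characteristics.
\end{proof}

The only condition that will have to be checked in the examples is
\begin{equation}\label{cond}
\theta(\xi):=\frac{r(\xi)}{2u_0(\xi)}<1\qquad\text{for all }\xi\in\R,
\end{equation}
together with $T\le T_0$. We write
\[
z(\xi,t)=\frac1{S(X(\xi,t),t)},\qquad I(\xi,t)=2u_0(\xi)\int_0^ta(X(\xi,s))\,ds .
\]

\begin{lemma}\label{riccati}
Assume \eqref{cond}. For $t<\min\{T,T_0\}$ we have $S\ge2\min u_0$, $u>0$ and $\rho\le\max\rho_0$. Moreover $-\max a\le z_t\le0$, and
\begin{equation}\label{z}
1-I(\xi,t)\le2u_0(\xi)\,z(\xi,t)\le1-\bigl(1-\theta(\xi)^2\bigr)I(\xi,t).
\end{equation}
In particular $(1-\theta^2)I<1$.
\end{lemma}

\begin{proof}
Along $X(\xi,\cdot)$, the function $S$ starts above $r(\xi)$. By \eqref{diag} and Lemma \ref{barrier}, it is nondecreasing as long as it exceeds $r(\xi)$. Hence $S\ge2u_0(\xi)$ and $|R|\le\theta(\xi)S$ throughout. This gives $u>0$ and $\rho\le2c(X)/S\le c(\xi)/u_0(\xi)=\rho_0(\xi)$. The remaining claims follow from $z_t=-a\,(1-R^2/S^2)$.
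\end{proof}

\section{Existence of $C^1$ solutions up to the vacuum}

\begin{lemma}\label{jac}
For $t<T$,
\begin{equation}\label{J}
X_\xi(\xi,t)=\frac{S-R}{2u_0(\xi)}\,\exp\Bigl(-2\int_0^ta\,(S+R)\,ds\Bigr),
\end{equation}
where $a,S,R$ are evaluated along $X(\xi,\cdot)$. The same formula holds with $Y$ in place of $X$.
\end{lemma}

\begin{proof}
We have $X_\xi=\exp\int_0^tR_x\,ds$ and $Y_\xi=\exp\int_0^tS_x\,ds$, with integrals taken along the respective characteristics. Since $\partial_+-\partial_-=(S-R)\partial_x$, the equations \eqref{diag} give
\[
R_x=\partial_-\ln(S-R)-2a(S+R),\qquad S_x=\partial_+\ln(S-R)-2a(S+R).\qedhere
\]
\end{proof}

\begin{theorem}\label{crit}
Assume {\rm(H)}, \eqref{cond} and $T\le T_0$. Then $X$, $z$ and $I$ extend continuously to $\R\times[0,T]$. There is a point $\xi^*$ with $I(\xi^*,T)\ge1$ such that the solution forms a vacuum at $(x^*,T)$, where $x^*=X(\xi^*,T)$.
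\end{theorem}

\begin{proof}
The three functions are continuous for $t<T$ and have bounded $t$-derivatives, so they extend continuously.

\smallskip
\emph{Step 1: $z(\cdot,T)$ has a zero.} Suppose not. By \eqref{move}, characteristics with large $|\xi|$ do not meet $[A,B]$, so $z(\cdot,T)$ is constant near $\pm\infty$ and has a positive minimum. Since $z_t\le0$, the function $S$ is bounded on $\R\times[0,T)$. Also $R$ is bounded and $S-R\ge2\min u_0$. By Lemma \ref{jac}, $X_\xi$ and $Y_\xi$ lie between two positive constants. With $f=a(S^2-R^2)$, differentiate
\[
S(X(\xi,t),t)=2u_0(\xi)+\int_0^tf(X(\xi,s),s)\,ds,\qquad
R(Y(\xi,t),t)=-\int_0^tf(Y(\xi,s),s)\,ds
\]
with respect to $\xi$. For $N(t)=\|S_x(\cdot,t)\|_\infty+\|R_x(\cdot,t)\|_\infty$ this gives
\[
N(t)\le C+C\int_0^tN(s)\,ds,\qquad 0\le t<T,
\]
with $C$ independent of $t$. By Gronwall's inequality $N$ is bounded, so the local theory continues the solution beyond $T$. Since $S\ge2\min u_0$ up to time $T$, it stays positive a little longer. This contradicts the definition of $T$.

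Choose $\xi^*$ with $z(\xi^*,T)=0$. Then $I(\xi^*,T)\ge1$ by \eqref{z}.

\smallskip
\emph{Step 2: $S\to\infty$ as $(x,t)\to(x^*,T)$.} Since $X(\cdot,T)$ is nondecreasing, the set $J=\{\xi:X(\xi,T)=x^*\}$ is an interval containing $\xi^*$, possibly a single point. We claim that $z(\cdot,T)=0$ on $J$. Otherwise, by continuity, $z(\cdot,T)$ has a positive lower bound on an interval $J'\subset J$ of positive length. Then $S$ is uniformly bounded on the minus characteristics from $J'$, and \eqref{J} gives a positive lower bound for $X_\xi$ on $J'\times[0,T)$. This is impossible, because $X(\cdot,T)$ is constant on $J'$.

Now let $(x_n,t_n)\to(x^*,T)$ with $t_n<T$, and write $x_n=X(\xi_n,t_n)$. The sequence $\xi_n$ is bounded by \eqref{move}, and all its limit points lie in $J$. Hence $1/S(x_n,t_n)=z(\xi_n,t_n)\to0$.

Since $R$ is bounded, the four limits in \eqref{vac} now follow from \eqref{back}.
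\end{proof}

\section{Vacuum in the elastic flow: proof of Theorem \ref{elast}}

Assumption (H) holds with $u_0=c$, $A=-\eps^{-8}-\eps^5$, $B=1+\eps^5$ and $K=1+\eps^8$. Take $T_0=4\eps^{-2}$. Below, $o(1)$ denotes quantities that tend to zero with $\eps$, uniformly in $\xi$, $t$ and the choice of $c$.

Since $|(1/c)'|\le K$ and $c(0)=\eps$, both $c(1)$ and $c(B)=\max c$ equal $(1+o(1))\eps$. On $[A,B]$ we have $c^2=c'$ except on two intervals of length $\eps^5$. Thus $\int_A^\xi c^2\,dx\le c(\xi)+2\eps^5c(\xi)^2$ for $\xi\in[A,B]$, and \eqref{r} gives
\begin{equation}\label{rel}
r(\xi)\le\bigl(\tfrac12+o(1)\bigr)c(\xi)\quad(\xi\le B),\qquad
r(\xi)\le\bigl(\tfrac32+o(1)\bigr)c(\xi)\quad(\xi>B).
\end{equation}
So \eqref{cond} holds, and $\theta(1)\le\frac14+o(1)$.

Suppose that $T>T_0$. By \eqref{move} and \eqref{rel}, the characteristic $X(1,t)$ stays in $[-\eps^{-8},1]$ for $t\le T_0$. There $4a=(\eps^{-1}-x)^{-1}$, and $\eps^{-1}-X(1,t)\le(1+o(1))(\eps^{-1}+\eps t/2)$. Lemma \ref{riccati} then yields
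\[
1\ge\bigl(1-\theta(1)^2\bigr)I(1,T_0)
\ge(1-o(1))\,\frac{15}{16}\cdot\frac\eps2\int_0^{4\eps^{-2}}\frac{dt}{\eps^{-1}+\eps t/2}
=(1-o(1))\,\frac{15}{16}\ln3 .
\]
This is false for small $\eps$, since $\frac{15}{16}\ln3>1.02$. Hence $T\le T_0$. Lemma \ref{riccati} gives $\rho\le1$ and $u>0$, and Theorem \ref{crit} gives a vacuum at $(x^*,T)$.

It remains to locate this point. Along $X(\xi^*,\cdot)$ we have $a\le Kc(\xi^*)/4$, so
\[
1\le I(\xi^*,T)\le\tfrac K2\,c(\xi^*)^2\,T .
\]
Together with $c(\xi^*)\le c(B)$, this gives $T\ge(2-o(1))\eps^{-2}$. Together with $T\le T_0$, it gives $c(\xi^*)>\eps/2=c(-\eps^{-1})$, so that $\xi^*>-\eps^{-1}$. By \eqref{move} and \eqref{rel}, $x^*\ge-(7+o(1))\eps^{-1}$. Finally $x^*\le B$, since otherwise $a$ would vanish along $X(\xi^*,\cdot)$ and $I(\xi^*,T)$ would be zero. \qed

\section{Vacuum in the Chaplygin gas: proof of Theorems \ref{duct} and \ref{radial}}

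\begin{proof}[Proof of Theorem \ref{duct}]
Choose $A,B,K$ such that $c$ satisfies (H); then $A<x_0<B$. Let $g(x)=\exp(K\int_A^xc\,dy)$. Fix a $C^1$ function $b$, constant on $(-\infty,A]$ and on $[B,\infty)$, with $g/2\le b\le g$ on $[A,B]$. For small $\delta$, take a $C^1$ function $\beta$ supported in $[x_0-\delta,x_0+\delta]$, with $0\le\beta\le1=\beta(x_0)$ and so narrow that $K\int c\beta\,dx\le\delta$. Set
\[
u_0=\delta b+\beta,\qquad \rho_0=\frac c{u_0},\qquad
T_1=\frac{2c(x_0)}{c'(x_0)}=\frac1{2a(x_0)},\qquad T_0=2T_1 .
\]
For small $\delta$, assumption (H) holds and $\rho_0(A)>1$. Since $g'=Kcg$,
\[
r(\xi)\le\frac\delta2\bigl(g(\xi)-1\bigr)+\frac\delta2\le\delta b(\xi)\quad(A\le\xi\le B),\qquad
r(\xi)\le\delta b(B)+O(\delta^2)\quad(\xi>B).
\]
Thus \eqref{cond} holds, $r=O(\delta)$, and $X(\xi,t)=\xi+O(\delta)$ for $t<\min\{T,T_0\}$.

At $\xi=x_0$ we have $\theta=O(\delta)$ and $I=(1+o(1))\,t/T_1$ as $\delta\to0$. So Lemma \ref{riccati} gives $\min\{T,T_0\}\le(1+o(1))T_1$. Hence $T\le(1+o(1))T_1<T_0$. The bounds on $\rho$ and $u$ follow from Lemma \ref{riccati}, and the vacuum from Theorem \ref{crit}.

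If $|\xi-x_0|>\delta$, then $u_0(\xi)=O(\delta)$ and $I(\xi,T)=O(\delta)$. Therefore $|\xi^*-x_0|\le\delta$ and $x^*=x_0+O(\delta)$. Finally $1\le I(\xi^*,T)\le(1+o(1))\,T/T_1$, so $T\to T_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{radial}]
Extend $x^m$ from $[1,3]$ to a coefficient as in Theorem \ref{duct}, and take the solution just constructed with $x_0=2$. Then $T_1=4/m$. We have $|R|=O(\delta)$ everywhere. On the minus characteristics with $|\xi-2|>\delta$, the first inequality in \eqref{z} gives $S=O(\delta)$. In particular, $S=O(\delta)$ for $x\le3/2$.

Hence, before time $T$, the plus characteristic from $1$ and the minus characteristic from $3$ move inwards by at most $O(\delta)$. The domain of determinacy of $[1,3]$ thus lies in $1\le x\le3$, where $c=x^m$, and contains $[\frac32,\frac52]\times[0,T)$. The restriction of the solution to this domain has all the stated properties.
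\end{proof}

\end{document}
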